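\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Nielsen classes in alternating groups]{Nielsen classes of independent sets of generators\\ of the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generating tuple of a group is called exceptional if it remains independent under every sequence of Nielsen moves. Wiegold's conjecture asserts that a finite simple group has no exceptional $k$-tuples when $k\ge 3$. We prove that, for every fixed $k\ge3$, the alternating group $G$ of degree $n$ has at most $|G|^{3/2+o(1)}$ exceptional $k$-tuples, out of about $|G|^k$ generating ones. The exponent $3/2$ can be replaced by one that tends to $1$ exponentially in $k$. We also prove that any $k-1$ entries of an exceptional tuple generate a subgroup of order $|G|^{o(1)}$, and that almost every element of $G$ lies in no exceptional tuple.
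\end{abstract}
\maketitle

\section{Introduction}

Apart from the free groups $F_k$, every group considered here is finite. Some terminology is needed to state the results. A \textit{\textbf{Nielsen move}} on a tuple of group elements permutes the entries, inverts an entry, or multiplies an entry on either side by another one. Tuples related by a sequence of such moves lie in the same \textit{\textbf{Nielsen class}}. For $k\ge 3$, we call a generating $k$-tuple of a group
\begin{description}
\item[\textit{independent}] if no entry lies in the subgroup generated by the other entries; and
\item[\textit{exceptional}] if every tuple in its Nielsen class is independent.
\end{description}

Our main result bounds the number of exceptional tuples in the alternating groups.

\begin{theorem}\label{thm:count}
Fix $k\ge3$ and put $\theta_k:=\min\{1/(k-1),\,(3/4)^{k-2}\}$. As $n\to\infty$, the number of exceptional $k$-tuples of $\Alt(n)$ is at most
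\[
|\Alt(n)|^{\,1+\theta_k+o(1)}.
\]
\end{theorem}

There are $(1-o(1))|\Alt(n)|^k$ generating $k$-tuples~\cite{Dixon}. One exceptional tuple would have $n!$ conjugates, so the exponent cannot go below $1$ unless there are no exceptional tuples at all.

The background is the failure of the Burnside basis theorem in non-solvable groups. Lucchini and Spiga~\cite{LS} showed that every such group has independent generating sets of different cardinalities, even if only elements of prime power order are allowed. In $\Alt(n)$ the cardinality can be as large as $n-2$, see~\cite{Whiston}. Thus a generating set cannot always be made smallest possible by discarding elements. Wiegold's conjecture says that, in a simple group, this becomes possible once Nielsen moves are allowed. Indeed, by work of Gilman~\cite{Gilman} and Evans~\cite{Evans}, for $k\ge3$ the non-exceptional generating $k$-tuples of a non-abelian simple group form a single Nielsen class. The conjecture is that there is no other class, that is, that the product replacement graph is connected. See~\cite{Pak} and~\cite[Section~6]{Lub} for surveys.

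The conjecture is known for some groups of Lie rank one~\cite{Evans,Gilman}, and for groups of Lie type when $k$ is large in terms of the rank~\cite{AG}. Very recently, a weak form was proved for a fixed Lie type over large prime fields~\cite{Hanany}, and the analogue for compact connected semisimple Lie groups was established~\cite{compact}. For alternating groups and fixed $k$, we know only of results in small degree~\cite{CP,David} and of Pak's observation~\cite{Pak} that the proportion of exceptional tuples tends to zero, because most tuples are not independent. That argument bounds the proportion by a negative power of $n$. Theorem~\ref{thm:count} bounds it by $(n!)^{-(k-3/2)+o(1)}$.

We do not prove the conjecture itself. The next result shows where a counterexample would have to be sought.

\begin{theorem}\label{thm:large}
For every $\varepsilon>0$ there is $n_0$ such that the following holds for all $n\ge n_0$ and all $k\ge3$. If some $k-1$ entries of a generating $k$-tuple of $\Alt(n)$ generate a subgroup of order at least $|\Alt(n)|^\varepsilon$, then the tuple is not exceptional.
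\end{theorem}

These two theorems resemble, in statement though not in method, the work of Bourgain, Gamburd and Sarnak on Markoff triples~\cite{BGS}. Pak~\cite{Pak} has asked whether the product replacement graph of every group $G$ is connected as soon as $G$ can be generated by fewer than $k$ elements. The power saving in Theorem~\ref{thm:count} gives information on large direct powers in this whole range.

\begin{corollary}\label{cor}
Fix $k\ge3$. If $\Alt(n)^N$ can be generated by fewer than $k$ elements, then the proportion of its generating $k$-tuples that are exceptional is at most $|\Alt(n)|^{\theta_k-1+o(1)}$, uniformly in $N$.
\end{corollary}

All of this rests on an analogue for Nielsen classes of Jordan's theorem on primitive groups containing a $3$-cycle. A \textit{\textbf{grid subgroup}} of \textit{\textbf{width}} $s$ and \textit{\textbf{degree}} $m\ge5$ is a copy of $\Alt(m)$ acting naturally on $s$ disjoint copies of $\{1,\dots,m\}$ and fixing all other points.

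\begin{theorem}\label{thm:jordan}
There are constants $C_1\le C_2\le\cdots$ with the following property. Let $k\ge3$, and suppose that some $k-1$ entries of a generating $k$-tuple of $\Alt(n)$ generate a group containing a grid subgroup of width $s$ and degree at least $C_s(\log n)^{2s+1}$. Then the tuple is not exceptional.
\end{theorem}

A further consequence is that one typical entry suffices, however the other entries are chosen.

\begin{theorem}\label{thm:entry}
The proportion of elements of $\Alt(n)$ that occur in an exceptional $k$-tuple, for some $k\ge3$, tends to $0$ as $n\to\infty$.
\end{theorem}

The idea behind Theorem~\ref{thm:jordan} is to multiply a spare entry by elements of the grid subgroup so that a suitable power of it, of prime power order, becomes predictable on part of the grid. This allows the grid to be handed from one pair of entries to another, and then to be moved around until it must grow or become narrower. The proofs of Theorems~\ref{thm:large},~\ref{thm:jordan} and~\ref{thm:entry} do not use the classification of finite simple groups.

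Section~\ref{sec:prel} fixes the notation, recalls some classical facts and proves two basic results on grid subgroups. Theorem~\ref{thm:jordan} is proved in Section~\ref{sec:jordan}. We deduce Theorems~\ref{thm:count} and~\ref{thm:large} and Corollary~\ref{cor} in Section~\ref{sec:count}, and Theorem~\ref{thm:entry} in Section~\ref{sec:entry}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Let $\Omega$ be a set of size $n\ge5$. Permutations act on the right, $[u,v]:=u^{-1}v^{-1}uv$, and logarithms are to base $2$. Two subsets of $\Omega$ of the same size \textit{\textbf{cross}} if they meet and are not equal.

A \textit{\textbf{frame}} of width $s$ is a set $\B$ of pairwise disjoint $s$-subsets of $\Omega$, called \textit{\textbf{columns}}. Its \textit{\textbf{support}} $\supp\B$ is the union of the columns. We write $W(\B)$ for the group of permutations that permute the columns of $\B$ and fix every point outside $\supp\B$. A \textit{\textbf{triangle}} on three columns is an element of order $3$ that permutes them cyclically and fixes all other points. A group \textit{\textbf{carries}} a frame $\B$, where $|\B|\ge3$, if it contains a triangle on any three columns of $\B$.

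The \textit{\textbf{rows}} of a grid subgroup $T$ are its non-trivial orbits. The $s$ copies of a given element of $\{1,\dots,m\}$ form a column, and these columns form the \textit{\textbf{frame of}} $T$. The point in column $\alpha$ and row $r$ is written $(\alpha,r)$. For a set $\C$ of columns we put $T_\C:=T\cap W(\C)$.

\subsection{A few classical tools}
We use the following facts.
\begin{enumerate}
\item[(J)] Let $p$ be a prime. A primitive group of degree $b$ containing a $p$-cycle is $2$-transitive if $b>p$, and contains $\Alt(b)$ if $b\ge p+3$ (Jordan, see~\cite[Theorems~13.1 and~13.9]{Wielandt}).
\item[(S)] A subdirect product of groups $\Alt(\Lambda_i)$, with all $|\Lambda_i|>6$, is a direct product of full diagonal subgroups on disjoint sets of indices~\cite{Scott}. The sets $\Lambda_i$ belonging to one diagonal factor are identified by unique equivariant bijections.
\item[(ER)] Any family of more than $v!(q-1)^v$ sets of size $v$ contains $q$ sets whose pairwise intersections all coincide~\cite{ER}.
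\item[(P)] A primitive group of degree $b$ not containing $\Alt(b)$ has order less than $4^b$, see~\cite{PrS}. The group $\Sym(b)$ has at most $b^{O(\log b)}$ conjugacy classes of primitive subgroups~\cite{PyS}.
\item[(LP)] For $1\le b\le n/2$, a random element of $\Sym(n)$ has an invariant set of size $b$ with probability $O(b^{-1/100})$, see~\cite{LP}.
\end{enumerate}
Finally, if $D=\supp u\cap\supp v$ is disjoint from both $Du$ and $Dv$, then a direct computation gives
\begin{equation}\label{eq:comm}
[u,v]=\prod_{\omega\in D}(\omega,\ \omega v,\ \omega u).
\end{equation}

\subsection{Basic results}

\begin{lemma}\label{l:frames}
Let $H\le\Sym(\Omega)$.
\begin{enumerate}
\item[(a)] If $H$ carries two frames with a common column, and their union is a frame, then $H$ carries the union.
\item[(b)] If $H$ carries $\B$ and $|\B|\ge5$, then $H$ contains a grid subgroup with frame $\B$. It can be chosen to contain any given grid subgroup of $H$ whose frame is a subset of $\B$.
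\item[(c)] If $\B$ has width $s$, $|\B|\ge4s+4$ and $H\cap W(\B)$ induces at least $\Alt(\B)$ on the columns, then $H$ carries $\B$.
\item[(d)] Let $T,T'\le H$ be grid subgroups of width $s$ and degrees at least $4s+4$. If a column of $T$ crosses a column of $T'$, then $H$ contains a grid subgroup of width less than $s$ and of the same degree as $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The given triangles generate a group inducing the alternating group on the union. Conjugating one of them by this group gives all the required triangles.

(b) Two triangles with exactly one common column generate a grid subgroup of degree $5$. It therefore suffices to add a column $\beta\in\B$ to a grid subgroup $T\le H$ whose frame lies in $\B\setminus\{\beta\}$. Take distinct columns $\alpha,\alpha_1,\alpha_2,\alpha_3$ of $T$, a triangle $\tau\in T$ on $\alpha,\alpha_1,\alpha_2$, and a triangle $\tau'\in H$ on $\alpha,\beta,\alpha_3$ with $\alpha\tau'=\beta$. For $\omega\in\alpha$, add $\omega\tau'$ to the row of $\omega$. By~\eqref{eq:comm}, $[\tau,\tau']$ is a triangle that moves $\beta$ and preserves the enlarged rows. So $\langle T,[\tau,\tau']\rangle$ is as required.

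(c) Choose an odd prime $q$ with $s<q\le2s+1$. If an element of $H\cap W(\B)$ induces a $q$-cycle on $\B$, then its $q$-part has exactly those $q$ columns as its support. By~\eqref{eq:comm}, the commutator of two such $q$-parts sharing one column is a triangle. Now conjugate it.

(d) Let $\alpha$ and $\alpha'$ be the crossing columns and put $D:=\alpha\cap\alpha'$. Take a triangle $\tau\in T$ on $\alpha$ and two columns missing $\alpha'$. Then take a triangle $\tau'\in T'$ on $\alpha'$ and two columns missing $\supp\tau$. By~\eqref{eq:comm}, $c:=[\tau,\tau']=\prod_{\omega\in D}(\omega,\omega\tau',\omega\tau)$. Take a triangle $\sigma\in T$ on $\alpha\tau$ and two columns missing $\supp c$. Then $\supp c\cap\supp\sigma=D\tau$, and so $[c,\sigma]=\prod_{\omega\in D}(\omega\tau,\omega\tau\sigma,\omega)$. This element agrees with a triangle of $T$ on the rows meeting $D$ and is trivial elsewhere. Its $T$-conjugates generate a grid subgroup of width $|D|<s$.
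\end{proof}

In what follows, a \textit{\textbf{grid system}} of width $s$ and degree $m$ is a family $(T_i)_{i\in I}$ of grid subgroups of that width and degree, with disjoint supports, where $I=\{1\}$ or $I=\{1,2\}$. We write $\B_i$ for the frame of $T_i$ and $T_*:=\prod_{i\in I}T_i$.

\begin{lemma}\label{l:isolate}
For every $s$ there is $\gamma=\gamma(s)>0$ with the following property. Given a grid system of width $s$ and degree $m$ and an element $x\in\Sym(\Omega)$, one can choose $h\in T_*$ and $\lfloor\gamma m\rfloor$ columns from each $\B_i$ so that no cycle of $xh$ meets two of the chosen columns.
\end{lemma}

\begin{proof}
Let $\Delta:=\supp T_*$. Let $\bar x\in\Sym(\Delta)$ be the first return map of $x$ to $\Delta$. For $h\in T_*$, the first return map of $xh$ is $\bar xh$.

For $Y\subseteq\Delta$, let $\nu(Y)$ be the integer vector recording, for each $i\in I$ and each non-empty set of rows of $T_i$, the number of columns of $\B_i$ that $Y$ meets in exactly those rows. Put $d(Y):=\nu(Y\bar x)-\nu(Y)$. Join two points of $\Delta$ if they, or their images under $\bar x$, lie in a common column. This graph has valency less than $2s$. Call two subsets \emph{separated} if they are disjoint and no edge joins them. The function $d$ is additive on separated sets.

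Suppose that we have pairwise separated sets $Y$ with $d(Y)=0$, which together miss at least two columns of each $\B_i$. For each $Y$, match the columns met by $Y\bar x$ with the columns met by $Y$, preserving the frame and the set of rows met. These matchings have disjoint domains and disjoint ranges, so they extend to even permutations of the $\B_i$. We obtain $h\in T_*$ with $Y\bar xh=Y$ for every $Y$. Hence it suffices to find such a family in which, for each $i$, a separate batch of $\lfloor\gamma m\rfloor$ members each contain a column of $\B_i$.

If no $\gamma$ works, take counterexamples for $\gamma=1,1/2,1/3,\dots$. Along this sequence $m\to\infty$, and we may assume that $I$ is constant. In each counterexample, form a random set $Y$ by including each point of $\Delta$ independently with probability $\eta:=1/(8s^2)$. Since $Y\bar x$ has the same distribution as $Y$, the mean of $d(Y)$ is zero. Let $mf(r,d)$ be the expected number of connected components of $Y$ that have size $r$ and vector $d$. Then
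\begin{equation}\label{eq:balance}
\sum_{r,d}f(r,d)\,d=0.
\end{equation}
At most $(2s)^{2r}$ connected sets of size $r$ contain a given point, so $\sum_df(r,d)\le2s\,2^{-r}$. Also, only vectors with $\|d\|_1\le2r$ occur. Passing to a subsequence, we may therefore assume that every $f(r,d)$ converges, and~\eqref{eq:balance} holds for the limits.

Call $d$ \emph{common} if the limit of $f(r,d)$ is positive for some $r$. In that case, far enough along the sequence, at least a constant times $m$ connected sets of size $r$ have vector $d$. The convex cone generated by the common vectors is a subspace. Otherwise some linear form would be non-negative on all of them and positive on one, against~\eqref{eq:balance}.

Passing to a further subsequence, for each $i$ there is a vector $d_i$ that equals $d(\alpha)$ for a fixed positive proportion of the columns $\alpha\in\B_i$. A given column is a component of $Y$ with probability at least $\eta^s(1-\eta)^{2s^2}$, so $d_i$ is common. Thus $-d_i$ is a non-negative combination of finitely many common vectors. We may take these linearly independent, so the coefficients are rational. Clearing denominators, we obtain a fixed finite list of common vectors that includes $d_i$ and has sum zero.

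A set of bounded size fails to be separated from only boundedly many connected sets of bounded size. So we can greedily realise each of these lists $\lfloor cm\rfloor$ times by pairwise separated connected sets, always realising $d_i$ by a column of $\B_i$. Here $c>0$ is a constant, small enough that two columns of each frame are missed. Taking the union within each realisation gives the required family for $\gamma=c$, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:jordan}}\label{sec:jordan}

We argue by induction on $s$. Fix $s\ge1$, and assume the theorem for smaller widths. Put
\[
e:=\lceil\log n\rceil+1,\qquad v:=s\lceil\log n\rceil,\qquad X:=\lceil A(\log n)^{2s-1}\rceil,\qquad w:=8Xv^2(s!)^2.
\]
Here $A$ depends only on $s$, is at least $C_{s-1}$ if $s>1$, and is so large that:
\begin{enumerate}
\item[(X1)] $X\ge4e$ and $X\ge4s+4$;
\item[(X2)] for each positive integer $N\le n^{4s}$, at least two primes in $(X,3X/2]$ do not divide $N$;
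\item[(X3)] every prime $p>X$ satisfies $\binom{p}{(p-1)/2}>p^22^{(p+1)/2}$ and $((p-1)/2)!>4sn^2$.
\end{enumerate}
For (X2), note that the interval contains at least a constant times $X/\log X$ primes, and that at most $4s\log n/\log X$ of them divide $N$. Let $m_0$ be the least integer with $m_0\ge7w$ and $\gamma(s)m_0\ge w+2s$. Choose $C_s\ge A$ so that $C_s(\log n)^{2s+1}\ge6m_0$ for all $n\ge 5$.

A subgroup of $\Sym(\Omega)$ is \textit{\textbf{narrow}} if it contains a grid subgroup of width less than $s$ and degree at least $X$. By induction, a generating $k$-tuple is not exceptional if some $k-1$ of its entries generate a narrow group. For $s=1$ no group is narrow. Unless stated otherwise, the grid subgroups in this section have width $s$.

\subsection{Technical lemmas}
Let $T$ be a grid subgroup with frame $\B$ and let $z\in\Sym(\Omega)$. A \textit{\textbf{marking}} of $z$ on $T$ is a triple $(P,L,E)$ of subsets of $\B$ such that:
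\begin{itemize}
\item $P\cap L=\emptyset$, $E\subseteq L$, $|E|=e$, $|L|\ge2X$, and $p:=|P|$ is a prime in $(X,3X/2]$;
\item the $p$-part of $z$ fixes $\supp L$ pointwise;
\item there is a $p$-cycle $\pi$ on $P$ such that, in each row $r$, the $p$-part of $z$ permutes the points $(\alpha,r)$ with $\alpha\in P$ as a non-trivial power of $\pi$, which may depend on $r$.
\end{itemize}
The marking is \textit{\textbf{long}} if, in addition:
\begin{itemize}
\item $|L|\ge4w$, and $L$ lies in a single orbit of $\langle z\rangle$ on $s$-subsets, this orbit being a frame;
\item when this orbit is identified with $\mathbb Z/\lambda\mathbb Z$ so that $z$ adds $1$, the differences of elements of $E$ generate the same subgroup as the differences of elements of $L$.
\end{itemize}
It is \textit{\textbf{full}} if it is long and $|\B\setminus L|\le3w$.

For any permutation $g$, the triple $(Pg,Lg,Eg)$ is a marking of $z^g$ on $T^g$ of the same kind. Markings are always transported in this way when we conjugate.

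\begin{lemma}\label{l:prepare}
Let $(T_i)_{i\in I}$ be a grid system of degree $m\ge m_0$, and let $x\in\Sym(\Omega)$. Some $z\in xT_*$ has markings $(P_i,L_i,E_i)$ on the $T_i$ for which one of the following holds:
\begin{enumerate}
\item[(A)] the markings are full;
\item[(B)] there are $\alpha,\beta\in\bigcup_iE_i$ and an integer $l$ such that $\alpha z^l$ crosses $\beta$.
\end{enumerate}
Moreover, if $I=\{1,2\}$, then the $|P_1|$-part of $z$ fixes $\supp P_2$ pointwise.
\end{lemma}

\begin{proof}
We first find $z_0\in xT_*$, a set of $w$ \emph{reserved} columns in each $\B_i$, and at most $2s$ \emph{protected} cycles of $z_0$ on $\Omega$. No cycle of $z_0$ will meet two reserved columns, and no protected cycle will meet any. Let $\Sigma$ be the set of images of the columns of the $\B_i$ under powers of $x$.

\smallskip
\noindent\textsc{Case A: $\Sigma$ is a frame.} Both $x$ and $T_*$ act on $\Sigma$, the latter as $\prod_i\Alt(\B_i)$. In the coset $x\prod_i\Sym(\B_i)$ of $\Sym(\Sigma)$, take a permutation with as many cycles as possible. Each of its cycles contains at most one column of each $\B_i$, since otherwise a transposition would split it. For each $i$, set aside $w+2$ cycles meeting $\B_i$, using different cycles for different $i$. Let $L_i$ consist of the columns of $\B_i$ that lie on none of the cycles set aside. Then $|\B_i\setminus L_i|\le2w+4\le3w$ and $|L_i|\ge4w$.

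Multiplying on the right by transpositions of $L_1$, merge cycles until $L_1$ lies on one cycle. Then do the same for $L_2$, if present. For each $i$, we may use two of its $w+2$ cycles for one more merger, so as to make the total multiplier even on $\B_i$. Reserve the columns of $\B_i$ on the other $w$ cycles. The resulting permutation of $\Sigma$ is induced by some $z_0\in xT_*$.

Protect the cycles of $z_0$ that meet some $\supp L_i$; there are at most $s$ for each $i$. Chains of subgroups in a cyclic group of order at most $n$ have length at most $\log n$. Hence there is $E_i\subseteq L_i$ of size $e$ as in the definition of a long marking.

\smallskip
\noindent\textsc{Case B: $\Sigma$ is not a frame.} Take $z_0=xh$ from Lemma~\ref{l:isolate}, with $w+2s$ chosen columns in each $\B_i$. If the images of the columns of the $\B_i$ under powers of $z_0$ formed a frame, this frame would be invariant under $T_*$, hence under $x$, and would contain $\Sigma$. So $\alpha z_0^l$ crosses $\beta$ for some $\alpha,\beta\in\bigcup_i\B_i$ and some $l$. Protect the cycles of $z_0$ meeting $\alpha\cup\beta$. In each $\B_i$, reserve $w$ chosen columns that miss these cycles.

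\smallskip
The rest of the construction is common to both cases. Let $\Theta$ be the union of the reserved columns. For $\omega\in\Theta$, let $\tau(\omega)$ be the time of first return to $\Theta$ under $z_0$, so that $\sum_\omega\tau(\omega)\le n$. The first return map sends each reserved column $\alpha$ to itself, and so defines a permutation $\rho_\alpha$ of the rows.

A \emph{run} is a non-empty sequence $\alpha_1,\dots,\alpha_q$ of distinct reserved columns of one frame such that $\rho_{\alpha_1}\cdots\rho_{\alpha_q}=1$. Its \emph{duration} is the vector $(\ell_r)_r\in\{1,\dots,n\}^s$ given by
\[
\ell_r:=\sum_{j=1}^q\tau\bigl((\alpha_j,\,r\rho_{\alpha_1}\cdots\rho_{\alpha_{j-1}})\bigr).
\]
Durations add when disjoint runs are concatenated. Suppose that $h'\in T_*$ is supported on $\Theta$ and that $\alpha_jh'=\alpha_{j+1}$ for $j<q$. Then $(z_0h')^{\ell_r}$ maps $(\alpha_1,r)$ to $(\alpha_qh',r)$, and the only reserved columns visited on the way are $\alpha_2,\dots,\alpha_q$.

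Fix $i$. At least $w/s!$ reserved columns of $\B_i$ have the same $\rho_\alpha$. These give $8Xv^2$ disjoint runs of $s!$ columns each. The number of $v$-subsets of this set of runs is at least $(8Xv)^v\ge n^s\,v!\,(4X)^v$, so at least $v!(4X)^v$ of them have the same total duration. Apply (ER), remove the common intersection and concatenate. This gives $4X$ disjoint runs in $\B_i$ with the same number $\kappa_i$ of columns and the same duration $(\ell_{i,r})_r$.

By (X2), choose distinct primes $p_i\in(X,3X/2]$, for $i\in I$, that divide none of the numbers $\ell_{j,r}$ and none of the lengths of the protected cycles. Define $h'$ on $\B_i$ as follows. It has one cycle running through the concatenation of $p_i$ of the runs, and one cycle running through each of $2X+1$ further runs. The sign of this permutation is $(-1)^{(p_i\kappa_i-1)+(2X+1)(\kappa_i-1)}=1$. So $h'\in T_*$, and we put $z:=z_0h'$.

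Let $P_i$ be the set of first columns of the $p_i$ concatenated runs, and let $\pi_i$ be their cyclic order. Let $Q_i$ be the set of first columns of the $2X+1$ further runs. In row $r$, the points of $P_i$ lie on a cycle of $z$ of length $p_i\ell_{i,r}$, and $z^{\ell_{i,r}}$ permutes them as $\pi_i$. The points of $Q_i$ in row $r$ lie on cycles of length $\ell_{i,r}$. The protected cycles are unchanged. Hence the $p_i$-part of $z$ acts on each row of $P_i$ as a non-trivial power of $\pi_i$. It fixes pointwise $\supp Q_i$, the protected cycles, and $\supp P_j$ for $j\ne i$.

In Case A the triples $(P_i,L_i,E_i)$ are therefore full markings. In Case B, let $\alpha$ and $\beta$ be the columns found there. Put $L_i:=Q_i\cup(\{\alpha,\beta\}\cap\B_i)$, and let $E_i$ be an $e$-subset of $L_i$ containing $\{\alpha,\beta\}\cap\B_i$. Since $\alpha z^l=\alpha z_0^l$, statement (B) holds.
\end{proof}

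Let $(P,L,E)$ and $(P',L',E')$ be markings of $z$ and $z'$ on the same grid subgroup $T$, with cycles $\pi$ and $\pi'$. Put $U:=P\cap P'$ and $\Lambda:=P\cup P'$. The two markings are \textit{\textbf{matched}} if:
\begin{itemize}
\item $|U|=(|P|-1)/2$, and no non-identity element of the normalizer of $\langle\pi\rangle$ in $\Sym(P)$ preserves $U$;
\item $E\subseteq P'\setminus U\subseteq L$ and $E'\subseteq P\setminus U\subseteq L'$;
\item if the first marking is long and the second is full, then $U\cup L\cup L'$ is the whole frame of $T$.
\end{itemize}
For $g\in T_U$, the triple $(P',L',E')$ is also a marking of $z'^g$, and it is still matched with $(P,L,E)$.

\begin{lemma}\label{l:match}
Any markings of $z$ and $z'$ on $T$ become matched after conjugating $z'$ by a suitable element of $T$.
\end{lemma}

\begin{proof}
Let $p:=|P|$. The normalizer of $\langle\pi\rangle$ is $\mathrm{AGL}_1(p)$, and each of its non-identity elements preserves at most $2^{(p+1)/2}$ subsets of $P$. By (X3), a suitable $U\subseteq P$ exists. By (X1), both $|P|-|U|$ and $|P'|-|U|$ lie between $e$ and $3X/2$.

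We define a permutation of the frame $\B$ of $T$. Map $P'$ onto $U\cup Q$ for some $Q$ with $E\subseteq Q\subseteq L$. Map a subset of $L'$ containing $E'$ onto $P\setminus U$. If $|L|\ge4w$ and $|\B\setminus L'|\le3w$, also map the rest of $\B\setminus L'$ into $L\setminus Q$. At least two columns of $L'$ are still unassigned, so this injection extends to an even permutation of $\B$. Conjugate $z'$ by the corresponding element of $T$.
\end{proof}

The next lemma is the heart of the matter. We know nothing about our permutations outside $\supp\Lambda$, but conjugation by $T_U$ does not change them there.

\begin{lemma}\label{l:goursat}
Suppose that $z$ and $z'$ have matched markings on $T$. Let $y$ be the $|P|$-part of $z$ and $y'$ the $|P'|$-part of $z'$. For more than half of the elements $g\in T_U$, the group $\langle y,y'^g\rangle$ is narrow or contains $T_\Lambda$.
\end{lemma}

\begin{proof}
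Both $y$ and $y'^g$ preserve each row of $\supp\Lambda$. Regard $\pi$ and $\pi'$ as permutations of $\Lambda$. Sending the generators of $F_2$ to $y$ and $y'^g$ and restricting to row $r$, we obtain a homomorphism $\psi_{r,g}$ from $F_2$ onto $\langle\pi,\pi'^g\rangle$. This group is transitive on $\Lambda$ and contains a cycle of prime length greater than $|\Lambda|/2$, so it is primitive. As $|\Lambda|\ge|P|+3$, it equals $\Alt(\Lambda)$ by (J).

Any $\sigma\in\Sym(\Lambda)$ that normalizes $\langle\pi\rangle$ and preserves $P'$ also preserves $U$. By the choice of $U$,
\begin{equation}\label{eq:rigid}
\text{such a $\sigma$ is trivial on $P$.}
\end{equation}

We claim that, for fixed $r$, the kernels of the $\psi_{r,g}$ are distinct. Suppose that $\psi_{r,g}$ and $\psi_{r,g'}$ have the same kernel. Since $|\Lambda|>6$, some $\sigma\in\Sym(\Lambda)$ centralizes $\pi$ and conjugates $\pi'^g$ to $\pi'^{g'}$. By~\eqref{eq:rigid}, $\sigma$ is trivial on $P$. So $g\sigma g'^{-1}$ is supported on $P'$, centralizes $\pi'$ and preserves the non-empty proper subset $U$ of $P'$. It is therefore trivial, and restricting to $U$ gives $g=g'$.

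Let $R$ be the kernel of the action of $F_2$ on $\Omega\setminus\supp\Lambda$. It does not depend on $g$, and it has index at most $n!$. The group $F_2/R$ has at most $\log n!\le n^2$ normal subgroups with non-abelian simple quotient, because it maps onto the direct product of these quotients. By the claim, $R\le\ker\psi_{r,g}$ for at most $sn^2$ pairs $(r,g)$. By (X3) we have $|T_U|>2sn^2$. So, for more than half of the $g$, the group $R$ acts non-trivially on every row of $\supp\Lambda$.

Fix such a $g$, and let $Y$ be the group induced by $F_2$ on $\supp\Lambda$. By (S), $Y$ is a direct product of diagonal subgroups. The image of $R$ is normal in $Y$ and non-trivial on every row, so it equals $Y$. Hence $Y$, extended by the identity to $\Omega$, lies in $\langle y,y'^g\rangle$. If $Y$ has several factors, then each is a grid subgroup of width less than $s$ and degree $|\Lambda|>X$, and $\langle y,y'^g\rangle$ is narrow.

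Suppose that $Y$ has one factor. Then any two of the $\psi_{r,g}$ differ by conjugation by some $\sigma\in\Sym(\Lambda)$, which normalizes both $\langle\pi\rangle$ and $\langle\pi'^g\rangle$. By~\eqref{eq:rigid}, $\sigma$ is trivial on $P$. On $P'$ it is an affine map fixing $U$ pointwise, and so $\sigma=1$. Thus $Y=T_\Lambda$.
\end{proof}

\begin{lemma}\label{l:spread}
Suppose that a long marking of $z$ and a full marking of $z'$ on $T$ are matched. Let $H$ be a group containing $z$, $z'$ and $T_\Lambda$. Then $H$ contains a grid subgroup with the same frame as $T$ on which both triples are still long markings.
\end{lemma}

\begin{proof}
Identify the orbit of $\langle z\rangle$ containing $L$ with $\mathbb Z/\lambda\mathbb Z$ so that $0\in E$. Let $J$ be the subgroup generated by $E$, so that $L\subseteq J$. The group $H$ carries $E\subseteq\Lambda$, and hence carries every translate of $E$. The translates by elements of $J$ form a connected hypergraph on $J$. By Lemma~\ref{l:frames}(a), $H$ carries $J$, and so it carries $L$. In the same way $H$ carries $L'$. Hence $H$ carries $\Lambda\cup L\cup L'$, which is the frame of $T$.

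By Lemma~\ref{l:frames}(b), $T_\Lambda$ extends to a grid subgroup of $H$ with this frame. Its rows agree with those of $T$ on $\supp(P\cup P')$, which is the only place where the two markings refer to rows.
\end{proof}

\begin{lemma}\label{l:transfer}
Let $(T_i)_{i\in I}$ be a grid system of degree at least $m_0$. Let $a,x\in\Sym(\Omega)$, and suppose that $a$ has a long marking on each $T_i$. Then there is $z\in T_*xT_*$ such that either $\langle a,z\rangle$ is narrow, or for each $i$ it contains a grid subgroup with frame $\B_i$ on which $z$ has a long marking.
\end{lemma}

\begin{proof}
Take $z$ from Lemma~\ref{l:prepare}. Conjugating $z$ by an element of $T_i$ preserves (A) and (B), and does not affect the marking on $T_j$ for $j\ne i$. By Lemma~\ref{l:match}, we may assume that the markings of $a$ and $z$ are matched on each $T_i$. Let $U_i$ and $\Lambda_i$ be the associated sets.

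Conjugate $z$ by a uniformly random element of $\prod_i(T_i)_{U_i}$. For each $i$, and any value of the other coordinate, the conclusion of Lemma~\ref{l:goursat} for $T_i$ fails with probability less than $1/2$. So for some choice $\langle a,z\rangle$ is narrow or contains every $(T_i)_{\Lambda_i}$. Assume the latter. In case (A), apply Lemma~\ref{l:spread}. In case (B), the columns $\alpha$ and $\beta$ belong to $\bigcup_i\Lambda_i$. Then $\alpha z^l$ and $\beta$ are crossing columns of two grid subgroups of $\langle a,z\rangle$ of degree greater than $X$, and this group is narrow by Lemma~\ref{l:frames}(d).
\end{proof}

We also need a version in which no marking is given in advance.

\begin{lemma}\label{l:start}
Let $T_1$ be a grid subgroup of degree at least $m_0$, and let $a,x\in\Sym(\Omega)$. Suppose that $T_1$ and $T_2:=T_1^a$ have disjoint supports. Then there is $z\in T_*xT_*$ such that either $\langle a,z\rangle$ is narrow, or it contains a grid subgroup with frame $\B_1$ on which $z$ has a long marking.
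\end{lemma}

\begin{proof}
Take $z$ from Lemma~\ref{l:prepare} and put $z':=aza^{-1}$. Then $(P_2a^{-1},L_2a^{-1},E_2a^{-1})$ is a marking of $z'$ on $T_1$. For $g\in T_1$, conjugating $z$ by $g^a\in T_2$ replaces $z'$ by $z'^g$ and leaves the marking $(P_1,L_1,E_1)$ intact. By Lemma~\ref{l:match}, we may therefore assume that the markings of $z$ and $z'$ on $T_1$ are matched.

If $g\in(T_1)_U$, then $g^a$ is supported on $\supp P_2$. By the last assertion of Lemma~\ref{l:prepare}, conjugating $z$ by $g^a$ does not change its $|P_1|$-part. So Lemma~\ref{l:goursat} applies. After one such conjugation, $\langle a,z\rangle$ is narrow or contains $(T_1)_\Lambda$. Assume the latter. In case (A), apply Lemma~\ref{l:spread}. In case (B), the columns $\alpha$ and $\beta$ belong to $\Lambda\cup\Lambda a$. As $\langle a,z\rangle$ contains $(T_1)_\Lambda$ and its conjugate by $a$, it is narrow by Lemma~\ref{l:frames}(d).
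\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Suppose that $(x_1,\dots,x_k)$ is exceptional, and that $H:=\langle x_1,\dots,x_{k-1}\rangle$ contains a grid subgroup $T$ of width $s$ and degree at least $6m_0$. By induction,
\begin{equation}\label{eq:nonarrow}
\text{no $k-1$ entries of a tuple in this Nielsen class generate a narrow group.}
\end{equation}
Since $k\ge3$, the same is true of any two entries. Given a tuple in the class, say that a frame is \emph{held by} $(i,j)$ if $\langle x_i,x_j\rangle$ contains a grid subgroup with this frame on which $x_i$ has a long marking.

\smallskip
\noindent\textsc{Step 1: some frame with at least $m_0$ columns is held.} By~\eqref{eq:nonarrow} and Lemma~\ref{l:frames}(d), the images under $H$ of the columns of $T$ form a frame. We use a random subproduct, as in~\cite{BCFLS}. No column of $T$ is fixed by $H$. So a given column is moved with probability at least $1/2$ by $x_1^{\epsilon_1}\cdots x_{k-1}^{\epsilon_{k-1}}$, where the $\epsilon_i\in\{0,1\}$ are uniform and independent; to see this, consider the last $x_i$ that moves the column. Hence some such product $a$ moves at least $3m_0$ columns of $T$. After Nielsen moves among the first $k-1$ entries, $a$ is one of them.

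Join each moved column $\alpha$ of $T$ to $\alpha a$ whenever the latter is also a column of $T$. This graph has valency at most $2$, so it is $3$-colourable. We obtain a set $\C$ of at least $m_0$ columns of $T$ with $\C\cap\C a=\emptyset$. Apply Lemma~\ref{l:start} to $T_\C$, $a$ and $x_k$. As $T_*\le H$, Nielsen moves replace $x_k$ by the resulting $z$. By~\eqref{eq:nonarrow}, $\C$ is now held.

\smallskip
\noindent\textsc{Step 2: held frames can be moved.} Suppose that $\B_1$ and $\B_2$ are both held by $(i,j)$, have the same number $m\ge m_0$ of columns, and are equal or have disjoint supports. Let $l\in\{1,\dots,k\}$. We claim that both can be made held by a pair $(l,l')$, by Nielsen moves that only multiply entries on the two sides by elements of $W(\B_1)W(\B_2)$.

If $l=i$, there is nothing to do. If $l\notin\{i,j\}$, apply Lemma~\ref{l:transfer} with $a=x_i$ and $x=x_l$, taking $I=\{1\}$ when the frames are equal. By~\eqref{eq:nonarrow}, the frames are then held by $(l,i)$. If $l=j$, first pass to $(i',i)$ for a third index $i'$, and then to $(j,i')$. This proves the claim.

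Once the frames are held by $(l,l')$, conjugation by the current $l$-th entry shows that their images under that entry are also held by $(l,l')$.

\smallskip
\noindent\textsc{Step 3: conclusion.} Among all tuples in the class and all frames held in them, choose a tuple $(x_1,\dots,x_k)$ and a frame $\B$ with $|\B|$ as large as possible. By Step 1, $|\B|\ge m_0$. Let $\F$ be a set of frames that is maximal subject to the following conditions: $\B\in\F$; the members of $\F$ have pairwise disjoint supports; and every member can be reached from $\B$, within $\F$, by steps of the form $\C\mapsto\C x_l$.

Suppose that $\F$ is closed under all these steps. Then the columns of its members form a system of blocks for $\Alt(n)$, and so do the supports of its members. Hence $s=1$ and $\supp\B=\Omega$. Two entries then generate $\Alt(n)$, which is a contradiction.

By maximality, there are therefore $\C_1,\C_2\in\F$ and an index $l$ such that $\C_1x_l\ne\C_2$ while the supports of these two frames meet. The group $W:=\prod_{\C\in\F}W(\C)$ fixes every member of $\F$. So, if each $x_i$ is replaced by an element of $Wx_iW$, the steps within $\F$ are unchanged, and so is the property of $\C_1$, $\C_2$ and $l$ just stated.

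Start from the pair $(\B,\B)$ and use Step 2 repeatedly, moving the first frame to $\C_1$ and then the second to $\C_2$. One more use of Step 2 gives a tuple $(x_1',\dots,x_k')$ in the class, with $x_i'\in Wx_iW$, in which $\C_1x_l'$ and $\C_2$ are both held by some $(l,l')$.

By~\eqref{eq:nonarrow} and Lemma~\ref{l:frames}(d), the union $\C_1x_l'\cup\C_2$ is a frame. Its two parts are distinct, have $|\B|$ columns each, and share a column. By Lemma~\ref{l:frames}(a) and (b), the marked grid subgroup with frame $\C_2$ extends to a grid subgroup of $\langle x_l',x_{l'}'\rangle$ whose frame is this union. The long marking of $x_l'$ is still a long marking on it. So a frame with more than $|\B|$ columns is held, which is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:count} and~\ref{thm:large} and of Corollary~\ref{cor}}\label{sec:count}

For an integer $t\ge2$ put $b_0:=\lceil(\log n)^{2t}\rceil$. Call $H\le\Sym(\Omega)$ \textit{\textbf{$t$-sparse}} if it contains no grid subgroup of width less than $t$ and degree at least $b_0$. By Theorem~\ref{thm:jordan}, if $n$ is large in terms of $t$, then
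\begin{equation}\label{eq:sparse}
\text{any $k-1$ entries of an exceptional $k$-tuple of $\Alt(n)$ generate a $t$-sparse group.}
\end{equation}
The next lemma counts along chains of block systems, in the spirit of~\cite{JP}.

\begin{lemma}\label{l:sparse}
Fix $t\ge2$ and $j\ge1$. As $n\to\infty$, every $t$-sparse group has order at most $(n!)^{2/t+o(1)}$, and at most $(n!)^{1+2j/t+o(1)}$ $j$-tuples of permutations generate a $t$-sparse group.
\end{lemma}

\begin{proof}
Let $H$ be $t$-sparse and let $n$ be large. On each orbit of $H$, fix a maximal chain of invariant partitions, running from the whole orbit down to the singletons. Call the parts \emph{nodes}; there are at most $2n$ of them. The stabilizer of a node other than a singleton acts primitively on its \emph{children}, the parts of the next partition that it contains. A node with $b$ children is \emph{giant} if $b\ge b_0$ and this primitive group contains $\Alt(b)$. For any other node the primitive group has order at most $b_0^b$, by (P).

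The minimal giant nodes are pairwise disjoint. Call such a node a \emph{cell} if its children have fewer than $t$ points. Let $Z_1$ be the set of cells and let $\Omega_1$ be their union. Let $Z_2$ be the set of children of the other minimal giant nodes. Let $R\trianglelefteq H$ be the kernel of the action on $Z_1\cup(\Omega\setminus\Omega_1)$.

On the children of a cell, $R$ induces either the trivial group or at least the alternating group. In the first case call the cell \emph{inert}. Let $D$ be the derived subgroup of the group induced by $R$ on the children of all cells. By (S), $D$ is a direct product of diagonal subgroups. A factor $\Alt(b)$ of $D$ identifies the children of the cells on which it acts, and the unions of corresponding children form a frame $\B$ with $b\ge b_0$ columns.

We claim that $\B$ has width at least $t$. Let $K$ be the preimage of the factor in $R$. The orbits of $K$ outside $\supp\B$ have fewer than $t$ points. Hence only primes less than $t$ divide $|K:K\cap W(\B)|$, and the normal subgroup $K\cap W(\B)$ still induces $\Alt(\B)$. If the width were less than $t$, Lemma~\ref{l:frames}(c) and (b) would contradict sparseness.

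Let $Z_3$ be the set of columns of all these frames. Then $H$ acts on $Z:=Z_1\sqcup Z_2\sqcup Z_3$, and $|Z|\le n/b_0+n/t\le2n/t$.

The kernel of the action on $Z$ induces a group of order at most $b_0^{2n}$ on $\Omega\setminus\Omega_1$, because only non-giant nodes contribute. An element of this kernel that is trivial on $\Omega\setminus\Omega_1$ lies in $R$, and so fixes all children of cells. There are at most $b_0^{2n}$ such elements. Thus $|H|\le n^{2n/t}b_0^{4n}$, which proves the first assertion.

For the second assertion, let $H$ be generated by a $j$-tuple. We count the resulting $F_j$-sets $\Omega$ up to isomorphism, in four stages.
\begin{enumerate}
\item There are at most $n^{2jn/t+o(n)}$ choices for the $F_j$-set $Z=Z_1\sqcup Z_2\sqcup Z_3$.
\item Each orbit outside $\Omega_1$ is obtained from an orbit on $Z_2$, or from a one-point set, by repeatedly passing from an orbit of non-giant nodes to their children. There are $2^{O(n)}$ choices for the numbers of children involved. In a step with $\mu$ nodes having $b$ children each, there are $2^{O(b)}$ choices for the primitive group, by (P). By the embedding in a wreath product, there are then at most $b_0^{jb\mu}$ choices for the action. As $\sum b\mu\le2n$, this stage contributes $b_0^{O(jn)}=n^{o(n)}$.
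\item The group $H/R$ is now known. Consider one of the at most $n/b_0$ orbits of cells. If its cells are not inert, their children form an $F_j$-set isomorphic to an orbit on $Z_1\times Z_3$, so there are at most $n^2$ choices. If they are inert, let $M$ be the stabilizer of one of them in $H/R$. The action of $M$ on the children is determined up to equivalence by its kernel. This kernel is the centralizer of a non-abelian chief factor of $M$, so again there are at most $n^2$ choices. This stage contributes $n^{o(n)}$.
\item The orbits in $\Omega_1$ are obtained from the children of the cells as in stage (2), at a further cost of $n^{o(n)}$.
\end{enumerate}
Each isomorphism class accounts for at most $n!$ tuples, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose $t\ge2$ with $2/t<\varepsilon$, and apply~\eqref{eq:sparse} and the first assertion of Lemma~\ref{l:sparse}. The resulting bound on $n$ does not depend on $k$.
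\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Assume that exceptional $k$-tuples exist, and let $(x_1,\dots,x_k)$ be a uniformly random one. Its distribution is invariant under Nielsen moves and under conjugation by $\Sym(n)$. Let $h(i)\log n!$ be the Shannon entropy of $(x_1,\dots,x_i)$. The number of exceptional tuples is $(n!)^{h(k)}$.

The entries are exchangeable and conditioning does not increase entropy, so the differences $h(i+1)-h(i)$ are non-increasing. Hence
\begin{equation}\label{eq:concave}
h(k)\le\frac{k}{k-1}\,h(k-1)\qquad\text{and}\qquad h(k)\le2h(k-1)-h(k-2).
\end{equation}
Since $t$ is arbitrary in~\eqref{eq:sparse} and Lemma~\ref{l:sparse}, we have $h(k-1)\le1+o(1)$. It remains to show that $h(k-2)\ge1-(3/4)^{k-2}-o(1)$.

Let $N_i$ be the number of orbits of $H_i:=\langle x_1,\dots,x_i\rangle$ that are different from $\Omega$, so that $N_0=n$. Replace $x_{i+1}$ by $x_{i+1}x_{i+2}^{\epsilon_{i+2}}\cdots x_k^{\epsilon_k}$, with independent uniform $\epsilon_l\in\{0,1\}$. This does not change the distribution of the tuple. Each of the $N_i$ orbits is moved by one of $x_{i+1},\dots,x_k$, and so it is moved by the new entry with probability at least $1/2$. The orbits that are moved merge in groups of at least two. Therefore $\mathbb E N_{i+1}\le\frac34\mathbb E N_i$.

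An element centralizing $H_{k-2}$ is determined by the image of one point from each orbit. So $(x_1,\dots,x_{k-2})$ has at least $n!/n^{N_{k-2}+1}$ conjugates, and these are equally likely. It follows that
\[
h(k-2)\log n!\ge\log n!-\bigl((3/4)^{k-2}n+1\bigr)\log n.
\]
Together with~\eqref{eq:concave}, this gives $h(k)\le1+\theta_k+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $n>6$. A tuple generates $\Alt(n)^N$ if and only if its $N$ coordinate tuples generate $\Alt(n)$ and are pairwise non-conjugate in $\Sym(n)$. The hypothesis therefore gives $N\le(n!)^{k-2}$. In a uniformly random generating $k$-tuple, each coordinate is a uniformly random generating $k$-tuple of $\Alt(n)$. By Theorem~\ref{thm:count}, the probability that some coordinate is exceptional is at most $N(n!)^{1+\theta_k-k+o(1)}\le(n!)^{\theta_k-1+o(1)}$.

Suppose that no coordinate is exceptional. The group $\Aut(F_k)$ induces the alternating or the symmetric group on the $\Sym(n)$-classes of non-exceptional generating $k$-tuples, by the theorem of Gilman and Evans (see~\cite[Section~6]{Lub}). There are $(n!)^{k-1+o(1)}$ such classes, so this action is $N$-transitive for large $n$. Fix a generating $k$-tuple of $\Alt(n)^N$ whose last entry is $1$. Nielsen moves take our tuple to one whose coordinates are conjugate to those of the fixed tuple. Its last entry is then $1$, so it is not independent.
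\end{proof}

\section{Proof of Theorem~\ref{thm:entry}}\label{sec:entry}

Let $n$ be large, and let $\mathcal P$ be the set of primes in $[(\log n)^4,\sqrt n\,]$. Call $x\in\Sym(\Omega)$ \textit{\textbf{typical}} if it has a cycle $Z$ of length $p\in\mathcal P$ with the following property: no subset of $\Omega\setminus Z$ of size $p$, $p+1$ or $p+2$ has pairwise equal or disjoint images under the powers of $x$. In that case no other cycle of $x$ has length divisible by $p$, and so some power of $x$ is a $p$-cycle on $Z$. (That almost all permutations have a power which is a cycle of prime length was shown by Unger~\cite{Unger}.) Since $\Alt(n)$ has index $2$ in $\Sym(n)$, the theorem follows from the next two lemmas.

\begin{lemma}
A random element of $\Sym(n)$ is typical with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The number of cycles with length in $\mathcal P$ has mean and variance equal to $\sum_{p\in\mathcal P}1/p$, which tends to infinity. So such a cycle exists with probability $1-o(1)$.

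Condition on a given cycle $Z$ of length $p\in\mathcal P$. Then $x$ is uniform on $\Omega\setminus Z$. Let $b\in\{p,p+1,p+2\}$. A $b$-subset with exactly $d$ images, pairwise disjoint, yields an invariant set of size $db$ on which all cycle lengths are divisible by $d$. For $d=1$ this has probability $O(p^{-1/100})$, by (LP). For $d\ge2$, the expected number of such sets is at most the proportion of elements of $\Sym(db)$ with all cycle lengths divisible by $d$. This proportion is
\[
\prod_{i=1}^b\frac{i-1+1/d}{i}\le\frac1d\prod_{i=2}^b\Bigl(1-\frac1{2i}\Bigr)\le\frac{2}{d\sqrt b}.
\]
Summing over $d\le n$ gives $O(p^{-1/2}\log n)=O(p^{-1/4})$. Hence the expected number of cycles with length in $\mathcal P$ that fail the required property is $O\bigl(\sum_{p\in\mathcal P}p^{-101/100}\bigr)=o(1)$.
\end{proof}

\begin{lemma}
For large $n$, no exceptional tuple of $\Alt(n)$ has a typical entry.
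\end{lemma}

\begin{proof}
Suppose that $(x,x_2,\dots,x_k)$ is exceptional and that $x$ is typical, with $Z$ and $p$ as above. Let $H:=\langle x,x_2,\dots,x_{k-1}\rangle$. Let $\Gamma$ be the connected component containing $Z$ of the hypergraph $\{Zh\mid h\in H\}$. Then $\Gamma$ is a block for $H$. The $p$-cycles of $H$ supported in $\Gamma$ generate a group $K$ that is transitive on $\Gamma$. It is primitive, because a $p$-cycle cannot move a block with more than one point.

If $|\Gamma|\ge p+3$, then $\Alt(\Gamma)\le H$ by (J), contrary to Theorem~\ref{thm:jordan}. So $|\Gamma|\le p+2$. As $x$ is typical, $\Gamma$ has no other image under $H$. Thus $\Gamma$ is the orbit of $H$ containing $Z$.

This applies to every tuple in the Nielsen class with first entry $x$. Choose one for which $|\Gamma|$ is largest. Interchanging $x_{k-1}$ and $x_k$ shows that $|Z\cup Zx_k|\le p+2$, and hence $|Z\cap Zx_k^{-1}|\ge p-2$. By (J), some $h\in K$ maps $\Gamma\setminus Z$, which has at most two points, into $Z\cap Zx_k^{-1}$. The orbit of $\langle x,hx_k\rangle$ containing $Z$ then contains $\Gamma$, and so it also contains $\Gamma hx_k=\Gamma x_k$. Since $\Alt(n)$ is transitive, $\Gamma x_k\ne\Gamma$. Replacing the last two entries by $hx_k$ and $x_{k-1}$, in this order, contradicts the choice of the tuple.
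\end{proof}

\end{document}
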